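\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\tw}{tw}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{\textbf{Optimal Exponents for Clustered Colouring\\ of Graph Products}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large a monochromatic component is unavoidable in a $c$-colouring of an $n$-vertex strong product of two graphs with bounded treewidth? We determine the optimal exponent of $n$ for every $c$, and settle three conjectures of Campbell, Gollin, Hendrey, Lesgourgues, Mohar, Tamitegama, Tan and Wood. If one factor has bounded degree, then the answer is $\Theta(n^{c/(c^2-c+1)})$, as they conjectured. With no degree restriction, the optimal exponent over all treewidth bounds is $1/\sigma_c$, where $\sigma_c$ is a computable rational number defined by covering rectangles with $c$ translates of a triangle. For three colours the answer is $\Theta(n^{4/7})$, which proves their second conjecture. For four colours it is $n^{1/2}$ up to a polylogarithmic factor, and for five it is $\Theta(n^{3/7})$. In general the exponent is $\frac{\sqrt3}{2\sqrt c}+O(1/c)$, which disproves their third conjecture.
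\end{abstract}

\section{Introduction}

In this paper a \defn{$c$-colouring} of a graph is any assignment of one of $c$ colours to each vertex, proper or not. The components of the subgraphs induced by the colour classes are called \defn{monochromatic components}, and the \defn{clustering} of the colouring is the order of a largest one. The subject is surveyed in \cite{WoodSurvey}.

When too few colours are available for bounded clustering, one asks how the clustering grows with the number of vertices. Linial, Matou\v{s}ek, Sheffet and Tardos~\cite{LMST08} studied this question for minor-closed classes; see \cite{DMNW25,DHM26} for recent progress with three colours. Campbell et al.~\cite{CGHLMTTW} studied it for strong products of two graphs with bounded treewidth, prompted by the theorem that every planar graph is a subgraph of such a product in which one factor is a path~\cite{DJMMUW20}. They found the correct order of growth for two colours, for three colours when one factor has bounded degree, and for any number of colours when both factors do. For the other cases they gave upper and lower bounds with different exponents, and made three conjectures. We are not aware of any later improvement to these bounds. Here we determine the exponent in all the remaining cases.

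\subsection{Main results}

Let $g_{c,t}(n)$ be the least $k$ such that $H_1\boxtimes H_2$ has a $c$-colouring with clustering at most $k$ whenever $H_1$ and $H_2$ have treewidth at most $t$ and $|V(H_1\boxtimes H_2)|\leq n$. Implicit constants in bounds involving $n$ may depend on $c$ and $t$. Results of \cite{CGHLMTTW} are numbered as in its arXiv version.

We begin with three colours. Theorem~3 of \cite{CGHLMTTW} places $g_{3,t}(n)$ between $\Omega(n^{1/2})$ and $O(n^{4/7})$ for $t\geq2$. We prove Conjecture~8 of that paper, which asserts that the upper bound is tight for some $t$.

\begin{thm}\label{thm:three}
For every fixed $t\geq 4$, we have $g_{3,t}(n)=\Theta(n^{4/7})$.
\end{thm}

For $c\geq4$, Theorem~6 of \cite{CGHLMTTW} gives $g_{c,t}(n)=O(n^{1/\floor{\sqrt c}})$. This has the right exponent for four colours, but not for five.

\begin{thm}\label{thm:fourfive}
For every fixed $t\geq4$, we have $\Omega(n^{1/2}/\log^{13}n)\leq g_{4,t}(n)\leq O(n^{1/2})$. For every fixed $t\geq 28$, we have $g_{5,t}(n)=\Theta(n^{3/7})$.
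\end{thm}

Next suppose that one factor also has bounded maximum degree. Then $c$ colours suffice for clustering $O(n^{c/(c^2-c+1)})$ \cite[Theorem~4]{CGHLMTTW}, while the known lower bound for $c\geq4$ was $\Omega(n^{1/(c-2/3)})$. The following result closes this gap and proves \cite[Conjecture~7]{CGHLMTTW}.

\begin{thm}\label{thm:degree}
For every fixed $c\geq2$ and all sufficiently large $n$, there is a graph $H$ with treewidth at most $c$ and a path $P$ such that $|V(H\boxtimes P)|\leq n$ and every $c$-colouring of $H\boxtimes P$ has clustering $\Omega(n^{c/(c^2-c+1)})$. This is false if $H$ is required to have treewidth at most $c-1$.
\end{thm}

Without the degree restriction, the answer comes from plane geometry. Let
\[T:=\{(x,y)\in\mathbb R^2: x\geq0,\ y\geq0,\ x+y\leq1\}.\]
A set is \defn{$c$-coverable} if it lies in the union of $c$ translates of $T$. Let $\sigma_c$ be the largest real number such that $[0,a]\times[0,b]$ is $c$-coverable for all $a,b\geq0$ with $a+b\leq\sigma_c$.

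\begin{thm}\label{thm:general}
For all fixed positive integers $c$ and $t$,
\[\Omega\big(n^{1/\sigma_c-4/t}\big)\leq g_{c,t}(n)\leq O\big(n^{1/\sigma_c}\big).\]
The number $\sigma_c$ is rational, can be computed from $c$, and satisfies
\[2\sqrt{c/3}-\tfrac43\leq\sigma_c\leq2\sqrt{c/3}.\]
\end{thm}

So $1/\sigma_c$ is exactly the least $\gamma$ such that $g_{c,t}(n)=O(n^\gamma)$ for every $t$, and
\[\frac1{\sigma_c}=\frac{\sqrt3}{2\sqrt c}+O\Big(\frac1c\Big).\]
Conjecture~9 of \cite{CGHLMTTW} predicts a lower bound with exponent $(1-o(1))/\sqrt c$. Since $\sqrt3/2<1$, that conjecture is false.

\subsection{Summary}

Section~\ref{sec:tools} proves two lemmas on which the unrestricted case rests. One turns a covering by triangles into a colouring, and the other turns a finite obstruction to covering into a lower bound on clustering. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, Theorem~\ref{thm:fourfive} in Section~\ref{sec:fourfive}, and Theorems~\ref{thm:degree} and~\ref{thm:general} in Section~\ref{sec:arbitrary}. Section~\ref{sec:open} states what remains open. Table~\ref{tab:summary} compares our exponents with the earlier ones.

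\begin{table}[ht]
\caption{The optimal exponent of $n$, taken over all treewidth bounds.}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c|c|c}
\hline
degree bound & colours & lower bound \cite{CGHLMTTW} & upper bound \cite{CGHLMTTW} & exact value\\
\hline
one factor & $c\geq4$ & $1/(c-\frac23)$ & $c/(c^2-c+1)$ & $c/(c^2-c+1)$\\
none & $c=3$ & $1/2$ & $4/7$ & $4/7$\\
none & $c=4$ & $1/3$ & $1/2$ & $1/2$\\
none & $c=5$ & $1/4$ & $1/2$ & $3/7$\\
none & $c\geq6$ & $1/(2\floor{\sqrt c})$ & $1/\floor{\sqrt c}$ & $1/\sigma_c$\\
\hline
\end{tabular}
\end{table}

\section{Definitions and tools}\label{sec:tools}

Write $[m]:=\{1,\dots,m\}$, and let $P_m$ be the path with vertices $1,\dots,m$ in order. The \defn{strong product} $H_1\boxtimes H_2$ has vertex set $V(H_1)\times V(H_2)$, and two distinct vertices are adjacent if in each coordinate they are equal or adjacent. We use two standard facts about the treewidth $\tw(G)$ of a graph $G$: adding a vertex increases it by at most $1$, and it is the maximum of the treewidths of the blocks of $G$.

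The \defn{corner} of the triangle $T+(p,q)$ is $(p,q)$. Clearly $1\leq\sigma_c\leq c$. The maximum in the definition of $\sigma_c$ is attained: $T$ is closed and the corners may be confined to a bounded set, so a limit of $c$-coverable rectangles is $c$-coverable.

\subsection{From coverings to colourings}

We use the following form of a separator lemma of Dvo\v{r}\'ak and Wood.

\begin{lem}[{\cite[Lemma~25]{DvoWoo}}]\label{lem:sep}
For every real $q>0$, every graph $H$ with $\tw(H)\leq t$ has a set $S$ of at most $(t+1)|V(H)|/q$ vertices such that no component of $H-S$ has more than $q$ vertices.
\end{lem}

Iterated separators also appear in \cite{LMST08,DvoWoo,CGHLMTTW}. We need a version with arbitrary scales.

\begin{lem}\label{lem:layers}
Let $k\geq1$ and $0=x_0<x_1<\dots<x_r=a$ be real numbers, and let $H$ be a graph with $\tw(H)\leq t$ and $|V(H)|\leq k^a$. Then $V(H)$ has a partition into possibly empty sets $V_1,\dots,V_r$ such that, for all $i\leq j$, each component of $H[V_i\cup\dots\cup V_r]$ has at most $(t+1)k^{x_j-x_{i-1}}$ vertices in $V_j$.
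\end{lem}

\begin{proof}
For $j=1,\dots,r-1$ in turn, apply Lemma~\ref{lem:sep} with $q=k^{a-x_j}$ to each component of $H-(V_1\cup\dots\cup V_{j-1})$, and let $V_j$ be the union of the resulting sets. Let $V_r$ contain all other vertices.

A component $C$ of $H[V_i\cup\dots\cup V_r]$ has at most $k^{a-x_{i-1}}$ vertices, which proves the case $j=r$. For $i\leq j<r$, sum the bound of Lemma~\ref{lem:sep} over the components of $H[V_j\cup\dots\cup V_r]$ that lie in $C$. This gives $|V(C)\cap V_j|\leq(t+1)|V(C)|/k^{a-x_j}\leq(t+1)k^{x_j-x_{i-1}}$.
\end{proof}

\begin{lem}\label{lem:upper}
Let $H_1$ and $H_2$ be graphs with treewidth at most $t$, each with at least two vertices. Then $G:=H_1\boxtimes H_2$ has a $c$-colouring with clustering at most $(c+1)^2(t+1)^2|V(G)|^{1/\sigma_c}$. Consequently $g_{c,t}(n)=O(n^{1/\sigma_c})$.
\end{lem}

\begin{proof}
Let $k:=|V(G)|^{1/\sigma_c}$, and write $|V(H_1)|=k^a$ and $|V(H_2)|=k^b$. Then $a,b>0$ and $a+b=\sigma_c$. So $[0,a]\times[0,b]$ is covered by triangles $T_\ell=T+(p_\ell,q_\ell)$ with $\ell\in[c]$. Let $x_0<\dots<x_r$ list $0$, $a$ and the numbers $p_\ell$ between them. Define $y_0<\dots<y_s$ in the same way from $0$, $b$ and the numbers $q_\ell$. Thus $r,s\leq c+1$.

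Fix $(i,j)\in[r]\times[s]$. Some $T_\ell$ contains $(x_i-\varepsilon,y_j-\varepsilon)$ for arbitrarily small $\varepsilon>0$. Then $p_\ell<x_i$ and $q_\ell<y_j$, and so
\begin{equation}\label{eq:cell}
p_\ell\leq x_{i-1},\qquad q_\ell\leq y_{j-1},\qquad x_i+y_j\leq p_\ell+q_\ell+1.
\end{equation}
Label $(i,j)$ with one such $\ell$. Let $V_1,\dots,V_r$ and $W_1,\dots,W_s$ be the partitions of $V(H_1)$ and $V(H_2)$ from Lemma~\ref{lem:layers}, and colour $V_i\times W_j$ with the label of $(i,j)$.

Let $M$ be a monochromatic component with colour $\ell$. Let $i_0$ be the least first coordinate, and $j_0$ the least second coordinate, of a pair labelled $\ell$. The two projections of $M$ are connected, so they lie in a component of $H_1[V_{i_0}\cup\dots\cup V_r]$ and a component of $H_2[W_{j_0}\cup\dots\cup W_s]$. For each pair $(i,j)$ labelled $\ell$, Lemma~\ref{lem:layers} and \eqref{eq:cell} now give
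\[|V(M)\cap(V_i\times W_j)|\leq(t+1)^2k^{x_i+y_j-x_{i_0-1}-y_{j_0-1}}\leq(t+1)^2k^{x_i+y_j-p_\ell-q_\ell}\leq(t+1)^2k.\]
There are at most $(c+1)^2$ pairs, which gives the stated bound. For the last assertion, add an isolated vertex to any factor that has only one vertex.
\end{proof}

\subsection{From spans to clustering}

A \defn{levelled graph} is a graph $F$ in which each vertex $v$ has a non-negative integer \defn{level} $\lambda(v)$. Its \defn{height} is the largest level. If $F_1$ and $F_2$ are levelled, then a vertex $p=(v_1,v_2)$ of $F_1\boxtimes F_2$ has \defn{coordinates} $x(p):=\lambda(v_1)$ and $y(p):=\lambda(v_2)$. The \defn{span} of a non-empty set $S$ of such vertices, or of points in the plane, is
\[\max_{p\in S}\big(x(p)+y(p)\big)-\min_{p\in S}x(p)-\min_{p\in S}y(p).\]
A finite set of points has span at most $s$ exactly when it lies in a translate of $sT$.

For an integer $m\geq2$, the \defn{lift} $F^{(m)}$ has a vertex $(v,\alpha)$ for each $v\in V(F)$ and each string $\alpha\in[m]^{\lambda(v)}$. Vertices $(v,\alpha)$ and $(v',\alpha')$ are adjacent if $vv'\in E(F)$ and one of $\alpha,\alpha'$ is a prefix of the other (equality is allowed).

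For example, let $L_h$ be the complete graph with one vertex at each level $0,\dots,h$. Then $L_h^{(m)}$ is the closure of the complete $m$-ary tree of height $h$, so it has treewidth $h$ and fewer than $2m^h$ vertices. Esperet and Wood~\cite{EW23} used products of such closures to bound the number of colours needed for bounded clustering. In their argument $h$ is about $\sqrt c$. We allow more levels, and measure how many of them one colour can occupy.

\begin{lem}\label{lem:lift}
Let $F_1$ and $F_2$ be levelled graphs, and let $N:=|V(F_1\boxtimes F_2)|$. Suppose that every $c$-colouring of $F_1\boxtimes F_2$ has a monochromatic component with span at least $s$. Then for each $m\geq2$, every $c$-colouring of $G:=F_1^{(m)}\boxtimes F_2^{(m)}$ has clustering at least $m^s/N^6$.
\end{lem}

\begin{proof}
Fix a $c$-colouring of $G$. Let $h_i$ be the height of $F_i$, and let $U:=[m]^{h_1}\times[m]^{h_2}$. Write $\alpha|_i$ for the prefix of $\alpha$ of length $i$. For $\omega=(\alpha,\beta)\in U$ and a vertex $p=(v_1,v_2)$ of $F_1\boxtimes F_2$, put
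\[p^\omega:=\big((v_1,\alpha|_{x(p)}),(v_2,\beta|_{y(p)})\big)\in V(G).\]
The map $p\mapsto p^\omega$ embeds $F_1\boxtimes F_2$ in $G$, and so defines a $c$-colouring of $F_1\boxtimes F_2$. In a monochromatic component with span at least $s$, choose $p$ minimising $x$, choose $q$ minimising $y$, and choose $r$ maximising $x+y$. Then
\begin{equation}\label{eq:triple}
x(p)\leq x(r),\qquad y(q)\leq y(r),\qquad x(r)-x(p)+y(r)-y(q)\geq s,
\end{equation}
and $p^\omega,q^\omega,r^\omega$ lie in one monochromatic component $M(\omega)$ of $G$.

Let $\delta:=N^{-3}$. Some triple $(p,q,r)$ is chosen for all $\omega$ in a set $E\subseteq U$ of density at least $\delta$. Fix this triple. Partition $U$ according to the prefixes $\alpha|_{x(p)}$ and $\beta|_{y(q)}$. Some part $X\times Y$ satisfies $|E\cap(X\times Y)|\geq\delta|X||Y|$. Regard $E\cap(X\times Y)$ as the edge set of a bipartite graph $J$ with sides $X$ and $Y$.

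If edges $\omega,\omega'$ of $J$ share their end in $Y$, then $p^\omega=p^{\omega'}$. If they share their end in $X$, then $q^\omega=q^{\omega'}$. In both cases $M(\omega)=M(\omega')$. Hence $M$ is constant on the edges of each component of $J$.

A standard argument shows that one of these components has many edges. Say the $i$-th component has $a_i|X|$ vertices in $X$, has $b_i|Y|$ vertices in $Y$, and has $e_i|X||Y|$ edges. Then $e_i\leq a_ib_i$. With $e:=\max_i e_i$, the Cauchy--Schwarz inequality gives
\[\delta\leq\sum_ie_i\leq\sqrt e\sum_i\sqrt{a_ib_i}\leq\sqrt e.\]
So a single monochromatic component of $G$ contains $r^\omega$ for at least $\delta^2|X||Y|$ elements $\omega\in X\times Y$. By \eqref{eq:triple}, the map $\omega\mapsto r^\omega$ takes $m^{x(r)-x(p)+y(r)-y(q)}\geq m^s$ values on $X\times Y$, each equally often. That component therefore has at least $\delta^2m^s$ vertices.
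\end{proof}

\begin{cor}\label{cor:grid}
Fix $s\geq1$. Suppose that every $c$-colouring of the point set $\{0,\dots,h_1\}\times\{0,\dots,h_2\}$ has a colour class with span at least $s$. Then $g_{c,t}(n)=\Omega(n^{s/(h_1+h_2)})$ for every $t\geq\max\{h_1,h_2\}$.
\end{cor}

\begin{proof}
The graph $L_{h_1}\boxtimes L_{h_2}$ is complete, so its monochromatic components are its non-empty colour classes. Apply Lemma~\ref{lem:lift} with the largest $m$ satisfying $4m^{h_1+h_2}\leq n$.
\end{proof}

\section{Three colours}\label{sec:three}

The upper bound in Theorem~\ref{thm:three} is part of \cite[Theorem~3]{CGHLMTTW}. The lower bound follows from Corollary~\ref{cor:grid} and the next lemma.

\begin{lem}
Every $3$-colouring of $\{0,\dots,4\}\times\{0,\dots,3\}$ has a colour class with span at least $4$.
\end{lem}

\begin{proof}
Suppose that all spans are at most $3$. Then the colour of $(0,0)$ does not appear on a point with $x+y\geq4$, so we may say that all such points are blue or green. Two of $(1,3)$, $(4,0)$, $(4,3)$ have the same colour, say blue.
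\begin{itemize}
\item If $(1,3)$ and $(4,0)$ are blue, then all blue points have $x+y\leq4$. So $(2,3)$, $(4,1)$, $(4,3)$ are green.
\item If $(1,3)$ and $(4,3)$ are blue, then all blue points have $y=3$. So $(2,2)$, $(4,0)$, $(4,2)$ are green.
\item If $(4,0)$ and $(4,3)$ are blue, then all blue points have $x=4$. So $(1,3)$, $(3,1)$, $(3,3)$ are green.
\end{itemize}
In each case the three green points have span $4$, a contradiction.
\end{proof}

\section{Four and five colours}\label{sec:fourfive}

This section proves Theorem~\ref{thm:fourfive}.

\subsection{Four colours}

The bound $g_{4,t}(n)=O(n^{1/2})$ is part of \cite[Theorem~6]{CGHLMTTW}. For the lower bound we use many levels, but keep the treewidth small by distributing them among separate cliques.

For an integer $h\geq2$, let $F$ be the following levelled graph. For each $j\in[h]$, take a clique $C_j$ on four vertices with levels $j$, $h$, $2h-j$ and $2h$. Then add a vertex $\rho$ at level $0$, adjacent to all other vertices.

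\begin{lem}\label{lem:four}
Every $4$-colouring of $F\boxtimes F$ has a monochromatic component with span at least $2h-1$.
\end{lem}

\begin{proof}
Suppose that all spans are at most $2h-2$. Let $z_j$ be the vertex of $C_j$ at level $2h$. Call the clique $(C_i\cup\{\rho\})\times(C_j\cup\{\rho\})$ \defn{square $(i,j)$}. Let $R$, $B_i$, $Y_j$ and $K_{ij}$ be the monochromatic components containing $(\rho,\rho)$, $(z_i,\rho)$, $(\rho,z_j)$ and $(z_i,z_j)$, respectively. Any two of these four vertices have span $2h$, so their colours are distinct. Hence $R$, $B_i$, $Y_j$ and $K_{ij}$ cover square $(i,j)$.

Let $\beta_i$ be the minimum of $x$ on $B_i$, and let $\gamma_j$ be the minimum of $y$ on $Y_j$. The bound on spans gives:
\begin{itemize}
\item $x+y\leq2h-2$ on $R$;
\item $x+y\leq\beta_i+2h-2$ on $B_i$, so $\beta_i\geq2$ and $y\leq2h-2$ on $B_i$;
\item $x+y\leq\gamma_j+2h-2$ on $Y_j$, so $\gamma_j\geq2$ and $x\leq2h-2$ on $Y_j$;
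\item $\min x+\min y\geq2h+2$ on $K_{ij}$.
\end{itemize}
In square $(i,j)$, a vertex with coordinates $(2h,y)$, where $y\geq\beta_i$, must therefore lie in $K_{ij}$. So must a vertex with coordinates $(x,2h)$, where $x\geq\gamma_j$. Consequently:
\begin{itemize}
\item[$(*)$] if $x$ is a level in $C_i$ and $y$ is a level in $C_j$, with $x+y=2h$, then $y<\beta_i$ or $x<\gamma_j$.
\end{itemize}

A vertex of square $(i,j)$ with coordinates $(h,h)$ is not in $R$ or $K_{ij}$, so $\beta_i\leq h$ or $\gamma_j\leq h$. By $(*)$, exactly one of these inequalities holds. This is true for all $i$ and $j$, so by symmetry we may assume that $\beta_i\leq h<\gamma_j$ for all $i$ and $j$. Then $K_{ij}$ contains a vertex with coordinates $(2h,h)$, and hence $x\geq h+2$ on $K_{ij}$.

Let $\xi$ be the largest integer such that, for some $i$, we have $\xi<\beta_i$ and $\xi$ is a level in $C_i\cup\{\rho\}$. Define $\eta$ in the same way from the numbers $\gamma_j$. Then $0\leq\xi<h$. For the indices $i,j$ attaining these maxima, a vertex of square $(i,j)$ with coordinates $(\xi,\eta)$ is not in $B_i$, $Y_j$ or $K_{ij}$. It is thus in $R$, and $\xi+\eta\leq2h-2$.

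Finally let $\ell:=\xi+1\in[h]$. The clique $C_\ell$ has levels $\ell>\xi$ and $2h-\ell>\eta$. By the choice of $\xi$ and $\eta$, we have $\beta_\ell\leq\ell$ and $\gamma_\ell\leq2h-\ell$. This contradicts $(*)$ for square $(\ell,\ell)$.
\end{proof}

Let $H:=F^{(2)}$. The lift of each $C_j$ is the closure of a rooted forest with four vertices on each root-to-leaf path. So $\tw(H)\leq4$. Also $|V(F)|=4h+1$ and $|V(H)|\leq(4h+1)4^h$. By Lemmas~\ref{lem:lift} and~\ref{lem:four}, every $4$-colouring of $H\boxtimes H$ has clustering at least $2^{2h-1}/(4h+1)^{12}$. Choosing the largest $h$ with $(4h+1)^216^h\leq n$ gives $g_{4,4}(n)=\Omega(n^{1/2}/\log^{13}n)$.

\subsection{Five colours}

The bound $g_{5,t}(n)=O(n^{3/7})$ follows from Lemma~\ref{lem:upper} and the next lemma.

\begin{lem}
$\sigma_5\geq\frac73$.
\end{lem}

\begin{proof}
We first show that $[0,a]\times[0,b]$ is $2$-coverable if $a+b=\frac32$. Say $a\geq b$. If $b\leq\frac12$, then $\frac a2+b\leq1$, so one triangle covers each half of the rectangle. Otherwise use the corners $(0,0)$ and $(1-b,1-a)$.

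Now let $a+b=\frac73$ with $a\geq b$. If $a>2$, then $\frac a5+b\leq1$, so one triangle covers each fifth of the rectangle. Otherwise the triangles with corners $(0,0)$, $(\frac a2,0)$ and $(0,\frac b2)$ cover both $[0,a]\times[0,1-\frac a2]$ and $[0,1-\frac b2]\times[0,b]$. What remains lies in $[1-\frac b2,a]\times[1-\frac a2,b]$. The width and height of this rectangle sum to $\frac32$, so two more triangles suffice.
\end{proof}

Since $\frac{24}{56}=\frac37$, the matching lower bound follows from Corollary~\ref{cor:grid} and the next lemma.

\begin{lem}
Every $5$-colouring of $\Gamma:=\{0,\dots,28\}^2$ has a colour class with span at least $24$.
\end{lem}

\begin{proof}
Suppose that all spans are at most $23$. Then $(0,0)$, $(28,0)$, $(0,28)$ and $(28,28)$ have distinct colours. Their colour classes and the fifth class are contained, respectively, in subsets of $\Gamma$ of the form
\begin{gather*}
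R=\{x+y\leq23\},\qquad B=\{x\geq\beta,\ x+y\leq\beta+23\},\qquad Y=\{y\geq\gamma,\ x+y\leq\gamma+23\},\\
K=\{x\geq u,\ y\geq v\},\qquad W=\{x\geq p,\ y\geq q,\ x+y\leq p+q+23\}.
\end{gather*}
Here $\beta,\gamma,u,v\in\{5,\dots,28\}$ and $p,q\in\{0,\dots,28\}$. Also $u+v\geq33$, and by enlarging $K$ we may assume that $u+v=33$. From now on we use only that these five sets cover $\Gamma$.

We have $y\leq23$ on $B$ and $x\leq23$ on $Y$. So $(28,v-1)\in B\cup W$ and $(u-1,28)\in Y\cup W$. If $(28,v-1)\in B$, then $\beta\geq v+4$. If $(28,v-1)\in W$, then
\begin{equation}\label{eq:five}
q<v,\qquad p+q\geq v+4,\qquad\beta\geq q+4,\qquad\text{and}\quad\beta+\min\{q,\gamma\}\leq25\text{ if }q\geq1.
\end{equation}
The last two inequalities hold because, for $q\geq1$, the point $(28,q-1)$ can lie only in $B$, and $(\beta-1,\min\{q,\gamma\}-1)$ can lie only in $R$. The symmetric statements hold for $(u-1,28)$.

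\medskip\noindent\textbf{Case 1.} \emph{Both $(28,v-1)$ and $(u-1,28)$ are in $W$.} Then $p+q\geq\max\{u,v\}+4\geq21$, and by symmetry $q\geq11$. So $\beta+q\geq26$ and $\beta+\gamma\geq p+q+8\geq29$, contradicting \eqref{eq:five}.

\medskip\noindent\textbf{Case 2.} \emph{Neither is in $W$.} Then $\beta\geq v+4$ and $\gamma\geq u+4$. By symmetry $u<v$, so $17\leq v\leq24$ and $9\leq u\leq16$. The points $(v,u-9)$, $(v-12,u+3)$ and $(v+3,u)$ avoid $R\cup B\cup Y\cup K$, so they are in $W$. But their span is $36-(v-12)-(u-9)=24$, a contradiction.

\medskip\noindent\textbf{Case 3.} \emph{Exactly one is in $W$.} By symmetry, \eqref{eq:five} holds and $\gamma\geq u+4=37-v\geq9$. Note that $p\geq5$, and put $\mu:=\min\{p,\beta\}$. The point $(\mu-1,\gamma-1)$ is in $R\cup K$. If it is in $K$, then $\mu>u$ and $\gamma>v$, and $(u-1,\gamma-1)$ is in none of the five sets. So it is in $R$, and $\mu+\gamma\leq25$.

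If $p+\gamma\leq25$, then $q\geq v+4-p\geq v+\gamma-21\geq16$. Then $\beta\geq20$ and $\beta+\min\{q,\gamma\}\geq29$, contradicting \eqref{eq:five}. Hence $\beta+\gamma\leq25$. It follows that
\[v\geq37-\gamma\geq\beta+12\geq17\qquad\text{and}\qquad p\geq v+4-q\geq v+8-\beta\geq20.\]
The point $(p-1,v-1)$ has coordinate sum at least $\beta+30$, so it can lie only in $Y$. Thus $2v+8-\beta\leq p+v\leq\gamma+25$, which gives $v\leq21$. So $\gamma\geq16$ and $\beta\leq9$. Now $(19,15)$ is in none of the five sets, a contradiction.
\end{proof}

\section{Arbitrary number of colours}\label{sec:arbitrary}

\subsection{Bounded maximum degree}

Here we prove Theorem~\ref{thm:degree}. Fix $c\geq2$. For an integer $m\geq2$, let $P:=P_m$ and $k:=m^c$. Call a colouring \defn{good} if its clustering is at most $k$. We construct a graph $H$ with treewidth at most $c$ and $O(m^{c(c-1)})$ vertices such that $H\boxtimes P$ has no good $c$-colouring.

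For a vertex $w$ of a factor, call $\{w\}\times V(P)$ the \defn{column} of $w$. As in \cite{CGHLMTTW}, we force certain columns to be monochromatic. The new ingredient is an induction that tolerates the deletion of fewer than $m$ vertices. This lets us discard a colour as soon as it becomes rare, before it disappears completely.

We start from the standard example for clustered colouring (see \cite{WoodSurvey}). Let $D_0:=K_1$, and obtain $D_j$ from $k$ disjoint copies of $D_{j-1}$ by adding a dominant vertex. Then $\tw(D_j)\leq j$ and $|V(D_j)|\leq(k+1)^j$. Moreover, $D_j$ has no good $j$-colouring. This is trivial for $j=0$, and for $j\geq1$ some copy of $D_{j-1}$ would avoid the colour of the dominant vertex.

Let $Q_1$ be the graph with no vertices. For $j\geq2$, let $Q_j$ be the disjoint union of $2k$ copies of $D_{j-2}$.

\begin{lem}\label{lem:guard}
Let $j\geq1$. In a good $j$-colouring of any graph, if two vertices are both adjacent to all vertices of some copy of $Q_j$, then they have the same colour.
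\end{lem}

\begin{proof}
This is trivial if $j=1$. Let $j\geq2$ and suppose that the two colours differ. Each appears at most $k-1$ times in the copy of $Q_j$. So some copy of $D_{j-2}$ avoids both and has a good $(j-2)$-colouring, a contradiction.
\end{proof}

Let $A_0:=K_1$. For $1\leq j\leq c-1$, the graph $A_j$ consists of a vertex $u$ and $2m$ disjoint \defn{branches}. Each branch is the disjoint union of one copy of $Q_j$ and $m^{c-2}$ copies of $A_{j-1}$, together with a vertex $w$ adjacent to the rest of the branch. In each branch, $u$ is adjacent precisely to $w$ and to the vertices of the copy of $Q_j$.

\begin{lem}\label{lem:robust}
Let $0\leq j\leq c-1$, and let $Z$ be a set of fewer than $m$ vertices of $A_j\boxtimes P$. Then $(A_j\boxtimes P)-Z$ has no good $j$-colouring.
\end{lem}

\begin{proof}
We use induction on $j$. For $j=0$ it suffices to note that the graph has a vertex. Let $j\geq1$ and suppose that there is a good $j$-colouring. Since $|Z|<m$, some vertex $(u,i_0)$ is not in $Z$; say it is red. Also, we can choose $m$ branches $B$ such that $V(B)\times V(P)$ is disjoint from $Z$.

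Consider a chosen branch $B$, with its vertex $w$ and its copy $Q$ of $Q_j$. For $i<m$, both $(w,i)$ and $(w,i+1)$ are adjacent to all of $V(Q)\times\{i\}$. Both $(u,i_0)$ and $(w,i_0)$ are adjacent to all of $V(Q)\times\{i_0\}$. By Lemma~\ref{lem:guard}, the column of $w$ is red. This column is connected, contains a neighbour of $(u,i_0)$, and dominates $V(B)\times V(P)$. So every red vertex of $V(B)\times V(P)$ is in the monochromatic component of $(u,i_0)$.

Hence the sets $V(B)\times V(P)$, over all chosen branches $B$, contain fewer than $k=m^c$ red vertices in total. They also contain $m^{c-1}$ disjoint copies of $A_{j-1}\boxtimes P$. One of these copies has fewer than $m$ red vertices. Deleting them from that copy leaves a good $(j-1)$-colouring, contrary to the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Obtain $H$ from the disjoint union of $Q_c$ and $m^{c-1}$ copies of $A_{c-1}$ by adding a dominant vertex $w$. Suppose that $H\boxtimes P$ has a good $c$-colouring. By Lemma~\ref{lem:guard}, the column of $w$ is monochromatic, say red. It is connected and dominating, so fewer than $m^c$ vertices outside it are red. Thus some copy of $A_{c-1}\boxtimes P$ has fewer than $m$ red vertices, contradicting Lemma~\ref{lem:robust}.

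Each block of $A_j$ is contained either in $Q_j$ plus two vertices, or in $A_{j-1}$ plus one vertex. By induction $\tw(A_j)\leq j$, and so $\tw(H)\leq c$.

To count vertices, note that $|V(Q_j)|=O(m^{c(j-1)})$. Therefore
\[|V(A_j)|=O\big(m^{c(j-1)+1}\big)+2m^{c-1}|V(A_{j-1})|.\]
For $j\leq c-1$ we have $c(j-1)+1\leq(c-1)j$, so induction gives $|V(A_j)|=O(m^{(c-1)j})$. Hence $|V(H)|=O(m^{c(c-1)})$ and $|V(H\boxtimes P)|=O(m^{c^2-c+1})$, while every $c$-colouring of $H\boxtimes P$ has clustering greater than $m^c$. Taking the largest $m$ with $|V(H\boxtimes P)|\leq n$ proves the first assertion.

For the second, let $H$ be any graph with treewidth at most $c-1$, and let $P$ be any path. Since $H$ is properly $c$-colourable, $H\boxtimes P$ has a $c$-colouring with clustering at most $|V(P)|$. On the other hand, $H$ has a $(c-1)$-colouring with clustering $O(|V(H)|^{1/(c-1)})$ by \cite[Theorem~1.2]{LMST08}. By \cite[Lemma~32]{EW23}, a $(c-1)$-colouring of $H$ with clustering $k'$ yields a $c$-colouring of $H\boxtimes P$ with clustering $O(k')$; both results are restated in \cite[Section~5.1]{CGHLMTTW}. The better of our two colourings has clustering $O(|V(H\boxtimes P)|^{1/c})$, and $1/c<c/(c^2-c+1)$.
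\end{proof}

\subsection{Unrestricted maximum degree}

The upper bound in Theorem~\ref{thm:general} is Lemma~\ref{lem:upper}. The following two propositions give the rest of the theorem.

\begin{prop}
For all fixed positive integers $c$ and $t$, we have $g_{c,t}(n)=\Omega(n^{1/\sigma_c-4/t})$.
\end{prop}

\begin{proof}
Write $\sigma:=\sigma_c\geq1$. We may assume that $t>4\sigma$, since otherwise the exponent is not positive. Let $q:=\floor{(t-1)/\sigma}$. Then $q\geq3$ and $q\sigma>t-1-\sigma>t/2$. By the definition of $\sigma$, some rectangle $[0,a]\times[0,b]$ with $a+b\leq\sigma+1/q$ is not $c$-coverable. Put $h_1:=\floor{qa}$ and $h_2:=\floor{qb}$, so that $h_1+h_2\leq q\sigma+1\leq t$.

Suppose that $\{0,\dots,h_1\}\times\{0,\dots,h_2\}$ has a $c$-colouring in which each class has span at most $q-2$. Let $(x,y)\in[0,qa]\times[0,qb]$, and let $x^*$ and $y^*$ be the minimum coordinates in the class of $(\floor x,\floor y)$. Then $x\geq x^*$, $y\geq y^*$ and $x+y<\floor x+\floor y+2\leq x^*+y^*+q$. So $c$ translates of $qT$, one for each class, cover $[0,qa]\times[0,qb]$. This contradicts the choice of $a$ and $b$.

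Hence Corollary~\ref{cor:grid} applies with $s=q-1$. The exponent it gives is at least
\[\frac{q-1}{q\sigma+1}=\frac1\sigma-\frac{\sigma+1}{\sigma(q\sigma+1)}\geq\frac1\sigma-\frac2{q\sigma}\geq\frac1\sigma-\frac4t.\qedhere\]
\end{proof}

To estimate $\sigma_c$ we use the following theorem of Januszewski~\cite{Jan10} (see also \cite{SW14}): \emph{every covering of the plane by translates of a triangle has density at least $\frac32$.} The lattice case is due to F\'ary~\cite{Fary50}, and the covering used below is the classical lattice covering that attains this density.

\begin{prop}
The number $\sigma_c$ is rational and computable, and $2\sqrt{c/3}-\frac43\leq\sigma_c\leq2\sqrt{c/3}$.
\end{prop}

\begin{proof}
The condition that every rectangle $[0,a]\times[0,b]$ with $a+b\leq\sigma$ is $c$-coverable is a first-order formula in $\sigma$. Its variables are real, and its atoms are linear inequalities with integer coefficients. Fourier--Motzkin elimination converts it effectively into a Boolean combination of such inequalities in $\sigma$ alone. The largest solution, $\sigma_c$, is therefore rational and computable.

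The square of side $\sigma_c/2$ is $c$-coverable. Repeating the covering periodically gives a covering of the plane with density $2c/\sigma_c^2$, since $T$ has area $\frac12$. By Januszewski's theorem, $\sigma_c\leq2\sqrt{c/3}$.

Now let $a,b\geq0$ with $a+b\leq2\sqrt{c/3}-\frac43$. We cover $[0,3a]\times[0,3b]$ by $c$ translates of $3T$. Let $S_{i,j}:=[i,i+1]\times[j,j+1]$. The rectangle is covered by the squares $S_{i,j}$ with $0\leq i\leq\floor{3a}$ and $0\leq j\leq\floor{3b}$. The square $S_{i,j}$ lies in $3T+z$ for each $z\in\{(i,j),(i-1,j),(i,j-1)\}$, and $x-y$ takes all three values modulo $3$ on these three points. So for each residue $\varrho$, the rectangle is covered by the triangles $3T+(x,y)$ with
\[(x,y)\in\{-1,\dots,\floor{3a}\}\times\{-1,\dots,\floor{3b}\}\quad\text{and}\quad x-y\equiv\varrho\pmod 3.\]
For the best choice of $\varrho$, the number of these triangles is at most
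\[\tfrac13(3a+2)(3b+2)\leq\tfrac13\big(\tfrac32(a+b)+2\big)^2\leq c.\qedhere\]
\end{proof}

Comparing Theorem~\ref{thm:general} with Theorems~\ref{thm:three} and~\ref{thm:fourfive}, and with the two-colour bound $\Theta(n^{2/3})$ of \cite[Theorem~1]{CGHLMTTW}, gives
\[\sigma_2=\tfrac32,\qquad\sigma_3=\tfrac74,\qquad\sigma_4=2,\qquad\sigma_5=\tfrac73.\]

\section{Open problems}\label{sec:open}

For $c\geq6$, our lower bound in the unrestricted case reaches the exponent $1/\sigma_c$ only in the limit $t\to\infty$. Is there, for each $c$, a fixed $t$ with $g_{c,t}(n)=n^{1/\sigma_c-o(1)}$? This holds for $c\leq5$. For $c=4$ we do not know whether the logarithmic factor in Theorem~\ref{thm:fourfive} can be removed. Finally, we have no closed formula for $\sigma_c$, and we do not know whether $2\sqrt{c/3}-\sigma_c$ converges.

\end{document}
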